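\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ext}{\operatorname*{ext}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\newcommand{\Wp}{W_{\rm paste}}
\newcommand{\Wa}{W_{\rm alg}}
\newcommand{\up}{u^{\rm pl}}

\title{Multi-Trace Superpotentials in Broken Vacua:\\ An Algebraic Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ${\cal N}=1$ $U(N)$ gauge theory with an adjoint chiral field $\Phi$ and an arbitrary gauge invariant superpotential, containing any number of traces of any length. In every vacuum with $U(N)\to\prod_i U(N_i)$ and massive chiral fields, we find that the glueball superpotential is a Legendre transform on a finite-dimensional algebraic family of characteristic polynomials. The glueball $S_i$ is conjugate to the logarithm of the squared critical value of $\det(x-\Phi)$ in the $i$-th cluster of eigenvalues. The formula needs no auxiliary singlets or period integrals, and it is insensitive to trace identities. It reproduces the sum of all Feynman diagrams modulo the $S_i^{N_i}$, which is as far as the diagrams are defined, and its critical points are exactly the Seiberg--Witten vacua. We compute its leading difference from the matrix model series and show that trace identities can give this difference any value. Finally, we obtain the superpotential as a saddle point value of an $N\times N$ matrix model with determinant insertions.
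\end{abstract}

\section{Introduction}

The proposal of Dijkgraaf and Vafa \cite{DV} reduces the glueball superpotential of an ${\cal N}=1$ gauge theory to a matrix integral. For $U(N)$ with one adjoint field, the following is known.
\begin{enumerate}
\item For a single-trace superpotential only planar diagrams contribute \cite{DGLVZ,CDSW}. In a broken vacuum their sum is given by periods of a hyperelliptic curve, and its extrema agree with Seiberg--Witten theory \cite{CIV,CV}.
\item For a quartic double-trace superpotential with unbroken gauge group, Balasubramanian, de Boer, Feng, He, Huang, Jejjala and Naqvi \cite{BBF} showed that the contributing graphs are trees of planar diagrams ``pasted'' at double-trace vertices. Their sum is not the derivative of the double-trace free energy. It can be found by linearizing the traces with singlet fields, or by integrating a glueball into the Chebyshev solution of the Seiberg--Witten curve. Alishahiha and Yavartanoo \cite{AY} applied the linearization to a cubic example with two cuts.
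\item Feynman diagrams do not define the terms divisible by $S_i^{N_i}$. The matrix model makes one particular choice for them \cite{CDSW,AIVW,IKRSV}.
\end{enumerate}
The authors of \cite{BBF} asked how their analysis extends to general multi-trace terms, to broken gauge groups, to $\Tr\Phi^k$ with $k>N$ and to $\det\Phi$, and what principle identifies the glueball. Their closed formula has no obvious extension to broken vacua. There one needs several glueballs, while the Seiberg--Witten curve has only one scale $\Lambda$ with which to integrate them in.

We answer these questions with one formula. Let $u_k=\frac1k\Tr\Phi^k$, and let $W(u_1,\dots,u_K)$ be holomorphic near the classical vacuum, with $K$ arbitrary. On $N\times N$ matrices $W$ depends only on $P(x)=\det(x-\Phi)$, and we write it as $W[P]$. Different functions of the $u_k$ that give the same $W[P]$ will be called different \emph{presentations}. For a vacuum with distinct eigenvalues $a_1,\dots,a_r$ put
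\begin{equation}
P_0=\prod_{i=1}^r(x-a_i)^{N_i},\qquad
t(x)=\sum_k g_kx^{k-1},\qquad g_k=\frac{\partial W}{\partial u_k}\Big|_{P_0},
\end{equation}
\begin{equation}
m_i=t'(a_i),\qquad Q_i=\prod_{j\ne i}(a_i-a_j)^{N_j},\qquad J=\{i:N_i\ge2\}.
\end{equation}
The F-term equations are $t(a_i)=0$. We assume that the chiral fields are massive. This means that $m_i\neq0$ for $i\in J$, and that the Hessian ${\cal H}$ of $z\mapsto W[\prod_i(x-z_i)^{N_i}]$ is invertible at $z=a$. There is a glueball $S_i$ for each $i\in J$. In the ring of power series in these fields we use the ideals
\begin{equation}
\mm=(S_i)_{i\in J},\qquad I=(S_i^{N_i})_{i\in J}.
\end{equation}

Define the monic Chebyshev polynomial by $C_n(\xi+\ep/\xi,\ep)=\xi^n+\ep^n/\xi^n$. Its critical values alternate between $\pm2\ep^{n/2}$. Let ${\cal Z}$ be the set of monic polynomials near $P_0$ which, near each $a_i$ with $i\in J$, equal $C_{N_i}(w_i(x),\ep_i)$ in some local coordinate $w_i$. Thus each cluster has its own squared critical value $4\ep_i^{N_i}$. Our formula is
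\begin{equation}\label{main}
\boxed{\;\Wa(S)=\ext_{P\in{\cal Z}}\Big\{W[P]-\sum_{i\in J}S_i\log\frac{\ep_i^{N_i}}{\Lambda^{2N}}\Big\}\;}
\end{equation}
where ext denotes the value at the stationary point near $P_0$. Let $\Wp$ be the sum of Feynman diagrams, continued to all orders by the matrix model rule recalled in Sec.~2.1. We will show the following.
\begin{enumerate}
\item For every presentation,
\begin{equation}\label{diff}
\Wp-\Wa\equiv\sum_{i\in J}\kappa_i\,Q_i^2\Big(\frac{S_i}{m_i}\Big)^{N_i}\pmod{\mm I},
\qquad \kappa_i=\Res_{x=a_i}\frac{t(x)}{P_0(x)^2}.
\end{equation}
In particular $\Wa$ gives every coefficient that the diagrams define.
\item The result is sharp. A change of presentation leaves $\Wa$ fixed but can give the $\kappa_i$ any values.
\item For small $\Lambda$, the critical points of $\Wa$ are exactly the $\prod_iN_i$ Seiberg--Witten vacua with $r$ photons near $P_0$. The values of the superpotential agree to all instanton orders.
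\item If $W$ is a polynomial, the stationary point in (\ref{main}) is an algebraic function of the $S_i$. So $\Wa$ is algebraic apart from the displayed logarithms.
\item $\Wa$ is a stationary value of the action of an $N\times N$ matrix model with determinant insertions.
\end{enumerate}
For $r=1$, (\ref{main}) is the formula of Ferrari \cite{Ferrari} and of \cite{BBF}, based on \cite{DS,Intri}. For $r>1$ it is, to our knowledge, new even for a single trace.

Our physical inputs are the superspace Feynman rules, the single-trace result and the Seiberg--Witten description of vacua. They are stated in Secs.~2.1 and 3.3, and the rest is derived from them. In Sec.~2 we extend the pasting rule to any number of traces and any breaking pattern. In Sec.~3 we construct ${\cal Z}$ and prove (3) and (4). Sec.~4 is the main step: it compares the planar solution with ${\cal Z}$, proves (1) and (2), and works out examples. Sec.~5 proves (5).

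Throughout, $D_i$ are small disjoint discs centered at the $a_i$. The symbol $\oint_i$ means $\frac1{2\pi i}\oint_{\partial D_i}$, and $\oint=\sum_i\oint_i$.

\section{Broken Vacua from Perturbation Theory}

We first recall the single-trace computation and then add the multi-trace vertices. The reasoning in this section follows \cite{BBF}.

\subsection{A Review of the Single-Trace Computation}

\begin{description}
\item[1. The fields.] Around $P_0$ one can gauge away the off-diagonal blocks of $\Phi$. This introduces bifundamental ghosts, whose couplings are single-trace and independent of $W$ \cite{DGKV}.

\item[2. The amplitudes.] Take a constant abelian gaugino background ${\cal W}_\alpha$, traceless in each block. In an $\ell$-loop diagram the Schwinger parameters cancel between the bosonic and fermionic loop integrals. What remains is the zero-dimensional amplitude, with each assignment of colors weighted by a constant times
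\begin{equation}\label{weight}
\prod_{c=1}^{\ell}(\lambda_c\cdot{\cal W}_1)(\lambda_c\cdot{\cal W}_2).
\end{equation}
Here $\lambda_c$ is the Cartan charge circulating in loop $c$. This holds for any gauge invariant vertices \cite{DGLVZ,AIVW}.

\item[3. The range of validity.] Classically $S_i^{N_i}=0$ \cite{CDSW}. The diagrams therefore define the superpotential modulo $I$, with $S_i=0$ for $i\notin J$. The matrix model rule continues them to all orders. In a connected planar diagram one index loop gives $N_i$, every other index loop gives $S_j$ according to its block, and no relation is imposed on the $S_j$ with $j\in J$.

\item[4. The result.] For $W=g\cdot u=\sum_kg_ku_k$ with all $m_i\ne0$, call the resulting series $W_1(S;g)$. Including the Veneziano--Yankielowicz term, it begins with
\begin{equation}\label{W0}
W_0(S)=W[P_0]+\sum_{i\in J}S_i\Big(N_i+\log\frac{\Lambda^{2N}m_i^{N_i}}{Q_i^2S_i^{N_i}}\Big).
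\end{equation}
The remaining terms have degree $\ell\ge2$ in $S$ and are homogeneous of degree $1-\ell$ in $g$. They obey \cite{DV,DGLVZ,CDSW}
\begin{equation}\label{DV}
\frac{\partial W_1}{\partial g_k}=\frac1k\oint x^kT\,dx,\qquad T=\sum_{i=1}^rN_i\frac{\partial R}{\partial S_i}.
\end{equation}
The planar resolvent $R(x)$ is holomorphic in $S$ and $g$, and vanishes at $S=0$. It is holomorphic in $x$ outside the discs, is $O(1/x)$ at infinity, and has $\oint_iR\,dx=S_i$. The loop equation says that the square of $y=t-2R$ extends holomorphically into each disc. In (\ref{DV}) we set $S_i=0$ for $i\notin J$ after differentiating.
\end{description}

\subsection{The Selection Rule}

Let $u^0$ be the classical value of $u$, and write
\begin{equation}
W=W(u^0)+g\cdot(u-u^0)+U(u-u^0),
\end{equation}
where $U$ starts at second order. A term of degree $p$ in $U$ gives vertices with $p$ traces.

Consider a connected $\ell$-loop diagram $\Gamma$, and split each such vertex into its $p$ traces. Then $\Gamma$ falls into connected ribbon graphs $\Gamma_A$, with $f_A$ index loops and genus $\gamma_A$. Form a bipartite graph with one node for each $\Gamma_A$, one node for each multi-trace vertex, and one edge for each trace of such a vertex. Let $b$ be its number of loops. Counting edges and vertices gives
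\begin{equation}
\ell=\sum_A(f_A-1+2\gamma_A)+b .
\end{equation}

Each index loop is a closed path in $\Gamma$ carrying one color, and the total flow of charge is the sum of these contributions. In each $\Gamma_A$ the oriented index loops add up to zero, because every propagator is traversed once in each direction. Hence the charges $\lambda_1,\dots,\lambda_\ell$ span a space of dimension at most $\sum_A(f_A-1)$. Since the ${\cal W}_\alpha$ anticommute, (\ref{weight}) vanishes unless these charges are linearly independent. This forces $b=0$ and $\gamma_A=0$ for all $A$.

\paragraph{Summary:} For any number of traces and any breaking pattern, only trees of planar graphs contribute. No loop passes from one $\Gamma_A$ to another, and their color sums are independent, so the amplitude is the product of their amplitudes.

\subsection{Summing the Trees}

We define $\Wp$ by applying the rule of item 3 to every $\Gamma_A$. The planar graphs with insertions of the $u_k-u_k^0$ are generated by
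\[
G(\gamma)=W_1(S;g+\gamma)-(g+\gamma)\cdot u^0 .
\]
The pasted diagrams are the trees in which $G$-vertices alternate with $U$-vertices. These are the tree diagrams of the action $G(\gamma)-\gamma\cdot\delta v+U(\delta v)$, so their sum is its stationary value. Adding $W(u^0)$ and putting $g'=g+\gamma$, $v=u^0+\delta v$, we get
\begin{equation}\label{paste}
\Wp(S)=\ext_{g',v}\big\{W_1(S;g')-g'\cdot v+W(v)\big\}.
\end{equation}
This is the general form of the linearization in \cite{BBF}.

Equation (\ref{paste}) is at first an expansion in $U$. At a fixed order in $S$, the only infinite sum is the insertion of the quadratic part of $U$ into singlet propagators, which replaces the mass matrix ${\rm diag}(N_im_i)$ by ${\cal H}$. Each coefficient is therefore rational in the Taylor coefficients of $W$. Its denominator is built from $\det{\cal H}$, the $m_i$ with $i\in J$, and the $a_i-a_j$. So an identity between such coefficients need only be proved for small $U$ and with all $m_i\ne0$.

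\section{The Field Theory Analysis}

In this section we show that (\ref{main}) is well defined, that it is algebraic, and that it gives the exact vacua.

\subsection{The Chebyshev Locus}

We use the holomorphic normal form of an $A_{n-1}$ singularity \cite{AGV}. Suppose that $f(x,s)$ is holomorphic near $(a,0)$ and that $f(x,0)=w_0(x)^n$, where $w_0$ is a local coordinate vanishing at $a$. Then there are holomorphic $w(x,s)$ and $b_k(s)$, with $w(x,0)=w_0$ and $b_k(0)=0$, such that
\begin{equation}\label{normal}
f=w^n+b_2w^{n-2}+\dots+b_n .
\end{equation}
They are unique. Indeed, at the lowest order in $s$ at which two solutions differ, one has $nw_0^{n-1}\delta w+\sum_k\delta b_k\,w_0^{n-k}=0$, and this forces $\delta b_k=\delta w=0$.

Apply this to monic polynomials $P$ near $P_0$, at each $a_i$. We fix once and for all a branch $w_i$ of $P_0^{1/N_i}$ and put $q_i=w_i'(a_i)$, so that $q_i^{N_i}=Q_i$. This gives functions $b_{i,k}$ of $P$ for $2\le k\le N_i$. Let $\zeta_i$ be the mean of the roots of $P$ in $D_i$.

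\emph{The $N$ functions $(\zeta_i,b_{i,k})$ are local coordinates at $P_0$.} To see this, factor $P=\prod_ip_i$, where $p_i$ is monic with its roots in $D_i$. The coefficients of the $p_i$ are local coordinates. If $\delta b_{i,k}=0$ for all $k$, then (\ref{normal}) shows that $\delta P$ vanishes at $a_i$ to order $N_i-1$. So does $\delta p_i$, which is therefore a multiple of $(x-a_i)^{N_i-1}$. If also $\delta\zeta_i=0$, this multiple is zero. The differential is thus injective, which proves the claim.

The locus ${\cal Z}$ is defined by setting the $b_{i,k}$ equal to the coefficients of
\[
C_{N_i}(w,\ep_i)=w^{N_i}-N_i\ep_iw^{N_i-2}+\cdots .
\]
It is smooth, with coordinates $\zeta_1,\dots,\zeta_r$ and $\ep_i$, $i\in J$. We write its points as $P(\zeta,\ep)$. In particular $P(\zeta,0)=\prod_i(x-\zeta_i)^{N_i}$.

\subsection{Integrating In Several Glueballs}

Since $\delta u_k=-\oint x^{k-1}(\delta P/P)\,dx$, at $P_0$ we have $\delta W=-\oint t\,(\delta P/P_0)\,dx$. If we vary $\ep_i$ alone, then in $D_j$
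\[
\frac{\delta P}{P_0}=N_j\frac{\delta w_j}{w_j}-\delta_{ij}N_i\frac{\delta\ep_i}{w_i^2}.
\]
The simple poles do not contribute, because $t(a_j)=0$. Hence
\begin{equation}\label{slope}
\frac{\partial W}{\partial\ep_i}\Big|_{P_0}=\frac{N_im_i}{q_i^2}\neq0 .
\end{equation}

Let $f(\zeta,\ep)$ be $W[P(\zeta,\ep)]$, or any holomorphic function that differs from it by $O(\ep^2)$. The function $f-\sum_iS_i\log(\ep_i^{N_i}/\Lambda^{2N})$ is stationary when
\begin{equation}\label{stat}
\frac{\partial f}{\partial\zeta_j}=0,\qquad \ep_i\frac{\partial f}{\partial\ep_i}=N_iS_i .
\end{equation}
The Jacobian of these equations at $(a,0)$ is block triangular, with diagonal blocks ${\cal H}$ and (\ref{slope}). So there is a unique nearby solution. It is holomorphic in $S$, and
\begin{equation}\label{sol}
\zeta=a+O(S),\qquad \ep_i=\frac{q_i^2S_i}{m_i}\,\big(1+O(S)\big).
\end{equation}
The stationary value is $W_0$ plus a convergent series that starts at order $S^2$. Its coefficients are rational, with the denominators listed in Sec.~2.3. In view of (\ref{sol}), we also write $\mm$ and $I$ for the ideals generated by the $\ep_i$ and by the $\ep_i^{N_i}$.

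We will need to know how the stationary value responds to a change of $f$. Suppose that we add to $f$ a function
\[
k\equiv\sum_{i\in J}k_i(\zeta)\,\ep_i^{N_i}\pmod{\mm I}.
\]
Since $I\subset\mm^2$, (\ref{sol}) holds for $f+\theta k$ for all $0\le\theta\le1$. The $\theta$-derivative of the stationary value is $k$, evaluated at the stationary point. Integrating over $\theta$, we find that the stationary value changes by
\begin{equation}\label{response}
\sum_{i\in J}k_i(a)\,Q_i^2\Big(\frac{S_i}{m_i}\Big)^{N_i}\pmod{\mm I}.
\end{equation}

\subsection{The Exact Vacua}

In the Seiberg--Witten description \cite{SW,CIV}, the vacua with $r$ photons are the stationary points of $W[P]$ on the locus
\begin{equation}\label{SW}
P(x)^2-4\Lambda^{2N}=H_{N-r}(x)^2F_{2r}(x),
\end{equation}
where the subscripts are degrees. Here $W[P]$ is evaluated on the polynomial that defines the curve, using factorization of chiral correlators as in \cite{BBF}. This also fixes the quantum definition of the long traces.

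\emph{For small $\Lambda\neq0$, the part of this locus near $P_0$ is the union of the $\prod_iN_i$ sheets of ${\cal Z}$ on which $\ep_i^{N_i}=\Lambda^{2N}$ for all $i\in J$.} The identity
\[
C_n^2-4\ep^n=(w^2-4\ep)\,(C_n'/n)^2
\]
shows that on these sheets the left side of (\ref{SW}) has $N_i-1$ double roots in $D_i$. So they satisfy (\ref{SW}).

Conversely, suppose that (\ref{SW}) holds. Then $H$ divides $PP'$ and is coprime to $P$, so it divides $P'$. The polynomial $P'$ has $N_i-1$ zeros in $D_i$ and $r-1$ zeros elsewhere. At the latter, $P$ is bounded away from zero, so they are not roots of $H$. Since $\deg H=N-r$, the roots of $H$ are all the critical points in the discs. The normal form $p(w)$ of $P$ in $D_i$ therefore obeys
\[
p^2-4\Lambda^{2N}=(p'/n)^2F,\qquad F=(w-w_*)^2-4\ep,\qquad n=N_i,
\]
for some $w_*$ and $\ep$. Differentiating gives $n^2p=Fp''+\frac12F'p'$. This equation determines a monic polynomial of degree $n$ recursively, and the solution is $C_n(w-w_*,\ep)$. As $p$ has no $w^{n-1}$ term, $w_*=0$, and then $\ep^n=\Lambda^{2N}$. This proves the claim.

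Each sheet carries exactly one stationary point near $P_0$, because ${\cal H}$ is invertible. On the other hand, (\ref{main}) gives
\begin{equation}\label{dS}
\frac{\partial\Wa}{\partial S_i}=-\log\frac{\ep_i^{N_i}}{\Lambda^{2N}} .
\end{equation}
As usual, all branches of the logarithm are allowed. The critical points of $\Wa$ are then the points with $\ep_i^{N_i}=\Lambda^{2N}$ and $\partial W/\partial\zeta=0$, and at these points $\Wa=W[P]$. This is statement (3).

\subsection{Critical Values as Coordinates}

When the $\ep_i$ are nonzero, $P(\zeta,\ep)$ has distinct critical points $x_{i,l}\in D_i$, $1\le l\le N_i-1$. Let $v_{i,l}=P(x_{i,l})$, regarded as a function on all nearby polynomials. By (\ref{normal}),
\[
\frac{\partial v_{i,l}}{\partial b_{i,k}}=w_i(x_{i,l})^{N_i-k},
\]
which is an invertible Vandermonde matrix. So $(\zeta_i,v_{i,l})$ are local coordinates at such a point, and ${\cal Z}$ is given by
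\begin{equation}\label{critval}
v_{i,l}=2(-1)^l\ep_i^{N_i/2}.
\end{equation}
These coordinates are algebraic functions of the coefficients of $P$. Hence so is the inverse map, and $P(\zeta,\ep)$ is algebraic. If $W$ is a polynomial, (\ref{stat}) is an algebraic system with nonzero Jacobian, so its solution is algebraic in $S$. This is statement (4).

\section{The Matrix Model}

We now connect (\ref{paste}) to (\ref{main}). We will see that $\Wp$ is also a Legendre transform, taken on a family defined by hyperelliptic curves, and that this family agrees with ${\cal Z}$ modulo $I$.

\subsection{The Planar Family}

Take parameters $(z_i,\Delta_i)$ near $(a_i,0)$, with $\Delta_i=0$ for $i\notin J$. Put $F_i=(x-z_i)^2-4\Delta_i$, and choose $\sqrt{F_i}\sim x$ at infinity. Define
\begin{equation}\label{T}
T(x)=\frac{h(x)}{\prod_i\sqrt{F_i}},\qquad \deg h\le r-1,\qquad \oint_iT\,dx=N_i .
\end{equation}
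At $\Delta=0$ the period conditions determine $h$ by partial fractions, so they determine it holomorphically for small $\Delta$. We set
\begin{equation}
\up_k=\frac1k\oint x^kT\,dx .
\end{equation}
Since the periods are integers, there is a single-valued function $Y\sim x^N$ with $Y'/Y=T$. It has no zeros outside the cuts. At $\Delta=0$ it equals $\prod_i(x-z_i)^{N_i}$. On shell this function is familiar from \cite{CDSW,CSW}. We need it off shell.

Near the $i$-th cut write $x=z_i+\xi+\Delta_i/\xi$, so that $\sqrt{F_i}=\xi-\Delta_i/\xi$ and $dx/\sqrt{F_i}=d\xi/\xi$. Functions that are even under $\xi\to\Delta_i/\xi$ are holomorphic in $x$ across the cut. The function $T\sqrt{F_i}$ is holomorphic in $D_i$, so
\[
T\,dx=\Big(N_i+\sum_{k\ge1}A_k\big(\xi^k+\Delta_i^k\xi^{-k}\big)\Big)\frac{d\xi}{\xi}.
\]
The sum integrates to an odd function, and therefore
\begin{equation}\label{logY}
\log Y=N_i\log\xi+\beta_i+\sqrt{F_i}\,B_i(x).
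\end{equation}
Here $\beta_i$ is constant in $x$, $B_i$ is holomorphic in $D_i$, and both are holomorphic in $(z,\Delta)$. Define
\begin{equation}
\eta_i=\xi\,e^{(\beta_i+\sqrt{F_i}B_i)/N_i},\qquad \ep_i=\Delta_i\,e^{2\beta_i/N_i},\qquad w_i=\eta_i+\frac{\ep_i}{\eta_i}.
\end{equation}
The involution sends $\eta_i$ to $\ep_i/\eta_i$, so $w_i$ is holomorphic in $D_i$. We choose the branch of $\beta_i$ so that at $(a,0)$ it is the coordinate fixed in Sec.~3.1. Since $\eta_i^{N_i}=Y$, the function
\begin{equation}\label{Pi}
P_i:=Y+\frac{\ep_i^{N_i}}{Y}=C_{N_i}(w_i,\ep_i)
\end{equation}
is holomorphic in $D_i$ and has Chebyshev form. The ratio $\ep_i/\Delta_i$ is holomorphic and nonzero, so we may use $(z,\ep)$ as parameters. For $i\notin J$ we have $\ep_i=0$ and $P_i=Y$.

\subsection{Comparison with the Chebyshev Locus}

The $P_i$ do not in general fit together into a polynomial, because the numbers $\ep_i^{N_i}$ differ. We now show that they do so modulo $I$. More precisely, \emph{there is a holomorphic change of parameters $\zeta=z+O(\ep)$ such that}
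\begin{equation}\label{compare}
\up_k\equiv u_k[P(\zeta,\ep)]+\sum_{i\in J}\ep_i^{N_i}\Res_{x=\zeta_i}\frac{x^{k-1}}{P(\zeta,0)^2}\pmod{\mm I}.
\end{equation}

By Rouch\'e's theorem $P_i$ has $N_i$ zeros in $D_i$. Let $\widehat P$ be the monic polynomial with all these zeros, and write $P_i=\widehat P\,E_i$, where $E_i$ is holomorphic and nonzero in $D_i$. At $\ep=0$ we have $Y=\widehat P$ and $E_i=1$. Near $\partial D_i$,
\begin{equation}\label{split}
\log\frac Y{\widehat P}=\log E_i-\log\Big(1+\frac{\ep_i^{N_i}}{Y^2}\Big).
\end{equation}
Multiply by $x^{k-1}$ and integrate around the discs. The term $\log E_i$ drops out, and an integration by parts gives the exact relation
\begin{equation}\label{exact}
\up_k=u_k[\widehat P]+\sum_{i\in J}\oint_ix^{k-1}\log\Big(1+\frac{\ep_i^{N_i}}{Y^2}\Big)dx .
\end{equation}
Modulo $\mm I$, the last term is the sum of residues in (\ref{compare}), with $z$ in place of $\zeta$. It remains to locate $\widehat P$.

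The left side of (\ref{split}) is holomorphic outside the cuts and the zeros of $\widehat P$, and it vanishes at infinity. Cauchy's formula, applied on slightly smaller circles, gives
\[
\log\frac{Y(x)}{\widehat P(x)}=-\sum_{j\in J}\oint_j\log\Big(1+\frac{\ep_j^{N_j}}{Y(x')^2}\Big)\frac{dx'}{x-x'}\;\in\;I .
\]
By (\ref{split}), $E_i-1$ belongs to $I$ on $\partial D_i$. Applying Cauchy's formula once more, we can write
\[
E_i=1+\sum_{j\in J}\ep_j^{N_j}\,e_{ij}(x;z,\ep),
\]
with $e_{ij}$ holomorphic in $D_i$ and in the parameters.

For $i\in J$, introduce independent parameters $s_j$ and consider the family
\[
f=\frac{C_{N_i}(w_i,\ep_i)}{1+\sum_js_je_{ij}} .
\]
Its normal form coefficients $b_k(z,\ep,s)$ are holomorphic. We compare them with the coefficients of $C_{N_i}(\cdot,\ep_i)$, using the uniqueness of (\ref{normal}). At $s=0$ the two agree. At $\ep_i=0$ they also agree, because $f$ is then the $N_i$-th power of a local coordinate and all the coefficients vanish. Their difference therefore lies in the ideal generated by the products $\ep_is_j$.

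Setting $s_j=\ep_j^{N_j}$ turns $f$ into $\widehat P$. So the coordinates $b_{i,k}$ of $\widehat P$ take their Chebyshev values modulo $\mm I$. Let $\zeta_i$ be the mean of the roots of $\widehat P$ in $D_i$, which is $z_i+O(\ep)$. Since $(\zeta,b)$ are coordinates, $\widehat P\equiv P(\zeta,\ep)$ modulo $\mm I$. Together with (\ref{exact}) this proves (\ref{compare}).

\subsection{Pasted Diagrams as a Legendre Transform}

We next show that, to all orders,
\begin{equation}\label{leg}
\Wp(S)=\ext_{z,\ep}\Big\{W(\up(z,\ep))-\sum_{i\in J}S_i\log\frac{\ep_i^{N_i}}{\Lambda^{2N}}\Big\}.
\end{equation}
By (\ref{compare}), Sec.~3.2 applies to the right side. For a single trace, the expression in braces is a complex version of the Mhaskar--Saff functional of potential theory \cite{MS}.

Begin with $W=g\cdot u$. For small $S$ the function $y^2$ has two zeros in $D_i$. Hence $y=M_i\sqrt{F_i}$, with $M_i$ holomorphic and nonzero, and this defines $(z_i,\Delta_i)$. The condition $\oint_iy\,dx=-2S_i$ gives $S_i=\Delta_i\,(M_i(z_i)+O(\Delta_i))$, so $\Delta_i=0$ exactly when $S_i=0$. The function $T$ in (\ref{DV}) equals $-\frac1{4y}\sum_jN_j\partial_{S_j}y^2$. In $D_i$ it is therefore a holomorphic function divided by $\sqrt{F_i}$. It decays at infinity and has periods $N_i$. So it is the function (\ref{T}), and
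\begin{equation}\label{grad}
\partial W_1/\partial g_k=\up_k .
\end{equation}

Now vary $(z,\Delta)$ away from this point, taking $S_i\neq0$ for $i\in J$. The variation $\delta\log Y$ is single-valued and $O(1/x)$, so $\oint R\,\delta\log Y\,dx=0$. Thus
\begin{equation}\label{var}
\delta(g\cdot\up)=-\oint t\,\delta\log Y\,dx=-\oint y\,\delta\log Y\,dx .
\end{equation}
For $i\in J$ write (\ref{logY}) as
\[
\log Y=\tfrac12\log\ep_i^{N_i}+N_i\theta+\sqrt{F_i}B_i,\qquad x-z_i=2\sqrt{\Delta_i}\cosh\theta .
\]
At fixed $x$,
\[
\delta\theta=-\frac1{\sqrt{F_i}}\Big(\delta z_i+(x-z_i)\frac{\delta\Delta_i}{2\Delta_i}\Big).
\]
So $\delta\log Y$ is $\frac12\delta\log\ep_i^{N_i}$ plus a holomorphic function divided by $\sqrt{F_i}$. The second piece becomes holomorphic when multiplied by $y$, and it drops out of (\ref{var}). For $i\notin J$, the simple pole of $\delta\log Y$ at $z_i$ is cancelled by the zero of $y$. We conclude that
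\begin{equation}
\delta(g\cdot\up)=\sum_{i\in J}S_i\,\delta\log\ep_i^{N_i}.
\end{equation}

The planar solution is thus the stationary point in (\ref{leg}). By (\ref{grad}), the stationary value has the same $g$-derivatives as $W_1$, and both equal $W_0+O(S^2)$. Rescaling $g$ and $S$ together rescales the stationary value by the same factor. Its term of degree $\ell\ge2$ in $S$ is therefore homogeneous of degree $1-\ell$ in $g$, as is that of $W_1$. The difference of these terms is independent of $g$ and has nonzero degree, so it vanishes. This proves (\ref{leg}) for a single trace.

For general $W$ with small $U$, substitute this expression for $W_1(S;g')$ into (\ref{paste}). The variable $g'$ becomes a Lagrange multiplier that sets $v=\up$, and we obtain (\ref{leg}). The coefficients on both sides are rational in the couplings, so (\ref{leg}) holds for every $W$ that satisfies our assumptions.

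\subsection{The Effective Superpotential and Trace Identities}

Insert (\ref{compare}) into $W$. Since $I^2\subset\mm I$, only the term linear in the residues survives:
\[
W(\up)\equiv W[P(\zeta,\ep)]+\sum_{i\in J}k_i(\zeta)\,\ep_i^{N_i}\pmod{\mm I},
\]
with
\[
k_i(a)=\sum_kg_k\Res_{x=a_i}\frac{x^{k-1}}{P_0^2}=\kappa_i .
\]
Equations (\ref{leg}) and (\ref{response}) now give (\ref{diff}). This is statement (1).

For statement (2), take $L>N$. Newton's identities express $u_L$ on $N\times N$ matrices as a polynomial $\phi_L(u_1,\dots,u_N)$. Adding $O_L=u_L-\phi_L$ to $W$ does not change $W[P]$. It adds to $t$ the polynomial $\sum_k(\partial O_L/\partial u_k)x^{k-1}$, which is monic of degree $L-1$. At any $P$ with distinct roots this polynomial vanishes at the roots, since its values there are the derivatives of $O_L$ with respect to the eigenvalues. It is then divisible by $P$, and by continuity the same is true at $P_0$.

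Linear combinations of the $O_L$ therefore produce any shift $t\to t+P_0\,\psi$ with $\psi$ a polynomial. This leaves $m_i$ fixed for $i\in J$ and shifts $\kappa_i$ by $\Res_{a_i}\psi/P_0$. The choice $\psi=c\,P_0/(x-a_i)$ shifts $\kappa_i$ by $c$ and leaves the other $\kappa_j$ fixed.

\paragraph{Summary:} A long trace and its multi-trace decomposition give the same pasted sum modulo $I$. The coefficient of each $S_i^{N_i}$ depends on the presentation, and (\ref{diff}) computes it. No formula that depends only on $W[P]$ can reproduce these coefficients.

\medskip
Equation (\ref{exact}) also shows when the agreement is exact. Suppose that $K<2N$, that all $N_i\ge2$, and that the $\ep_i^{N_i}$ have a common value $c$. Then $Y+c/Y$ is entire, so it equals $\widehat P$, and $\widehat P=P(\zeta,\ep)$. The last term of (\ref{exact}) becomes a residue at infinity, which vanishes for $k<2N$. For $r=1$ this gives $\Wp=\Wa$ identically, which includes the quartic model of \cite{BBF} for $N\geq3$. For $r>1$ it shows that $\Wp$ and $\Wa$ take the same values in the vacua, which extends the result of \cite{CV} to multiple traces. If some $N_i=1$, the matrix model needs an extra glueball for that $U(1)$ factor \cite{IKRSV}, whereas (\ref{main}) is exact on shell without one.

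\subsection{Explicit Examples}

For $U(4)\to U(3)\times U(1)$ the locus ${\cal Z}$ has a polynomial parametrization. With $s=x-\mu$,
\begin{equation}
P=(s^2-\Delta)^2+(\mu-\nu)\,s\,(s^2-3\Delta).
\end{equation}
Indeed $P'=(s^2-\Delta)\big(4s+3(\mu-\nu)\big)$, and $P=\mp2(\mu-\nu)\Delta^{3/2}$ at $s=\pm\sqrt\Delta$. The invariants are
\begin{align*}
\Tr\Phi&=3\mu+\nu, &\Tr\Phi^3&=3\mu^3+\nu^3+3\Delta(5\mu-\nu),\\
\Tr\Phi^2&=3\mu^2+\nu^2+4\Delta, &\det\Phi&=\mu^3\nu+\Delta\mu(\mu-3\nu)+\Delta^2 .
\end{align*}
For any function $W$ of these,
\begin{equation}\label{ex}
\Wa=\ext_{\mu,\nu,\Delta}\Big\{W-S\log\frac{(\mu-\nu)^2\Delta^3}{\Lambda^8}\Big\}.
\end{equation}

\paragraph{A check against the two-cut matrix model.} Take $W=u_2+u_3$, with $a_1=0$ and $a_2=-1$. Put $\nu=-1+\beta$ and eliminate $\Delta=3S/(3+5\mu-\beta)$. Then $\Wa-W_0$ is the stationary value of
\[
\tfrac32\mu^2+\mu^3-\tfrac12\beta^2+\tfrac13\beta^3+3S\log\Big(1+\frac{5\mu-\beta}3\Big)-2S\log(1+\mu-\beta).
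\]
To first order $\mu=-S$ and $\beta=S$, which gives
\begin{equation}
\Wa=W_0-S^2-\tfrac83S^3+O(S^4).
\end{equation}
The known planar free energy \cite{CIV,DGKV} contains the terms
\[
{\cal F}=\tfrac23S_1^3-5S_1^2S_2+\tfrac83S_1^4-\tfrac{91}3S_1^3S_2+\cdots .
\]
In our conventions they contribute $-(3\partial_{S_1}+\partial_{S_2}){\cal F}$ at $S_2=0$, so
\begin{equation}
\Wp=W_0-S^2-\tfrac53S^3+O(S^4).
\end{equation}
The $S^2$ terms agree, and the difference starts with $S^3$. This is what (\ref{diff}) predicts, since $Q_1=m_1=1$ and $\kappa_1=\Res_{x=0}\,x^{-5}(x+1)^{-1}=1$.

\paragraph{A determinant.} Take $W=\frac m2\Tr\Phi^2+g\det\Phi$, in the vacuum $\mu=-\nu=\sqrt{m/g}$, where $m_1=2m$. In units $m=g=1$ the Hessian in $(\mu,\nu)$ is ${\cal H}=\left(\begin{smallmatrix}-3&3\\3&1\end{smallmatrix}\right)$. Eliminating $\Delta=S/2+\cdots$ in (\ref{ex}) produces a linear source $j=S(\frac32,-\frac12)$. At second order, $-\frac12j\cdot{\cal H}^{-1}j$ and the term $\Delta^2$ each contribute $S^2/4$. Restoring the couplings,
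\begin{equation}
\Wa=W_0+\frac{g}{2m^2}S^2+O(S^3).
\end{equation}
By (\ref{diff}), this is the sum of the two-loop diagrams, in whatever way the determinant is expanded in traces.

\section{A Finite Matrix Model: What Is the Glueball?}

The constraint $P\in{\cal Z}$ can be imposed dynamically. Let $\Phi$ be an $N\times N$ matrix and consider the action
\begin{equation}\label{finite}
{\cal A}=W(\Phi)-\sum_{i\in J}\sum_{l=1}^{N_i-1}\sigma_{i,l}\log\frac{\det(x_{i,l}-\Phi)^2}{4\Lambda^{2N}},
\qquad \sum_l\sigma_{i,l}=S_i .
\end{equation}
The weight $e^{-{\cal A}/g_s}$ describes a matrix model with the original potential and $N-r$ insertions of powers of determinants. We claim that, for small nonzero $S_i$, ${\cal A}$ has a stationary point in $(\Phi,x,\sigma)$ at which it equals $\Wa(S)$.

Let $\Phi$ have the characteristic polynomial that extremizes (\ref{main}), and let the $x_{i,l}$ be its critical points in the discs. In the coordinates $(\zeta,v)$ of Sec.~3.4, set
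\begin{equation}\label{sigma}
\sigma_{i,l}=\frac12\,v_{i,l}\frac{\partial W}{\partial v_{i,l}} .
\end{equation}
By (\ref{critval}) and (\ref{stat}),
\[
\sum_l\sigma_{i,l}=\frac{\ep_i}{N_i}\frac{\partial W}{\partial\ep_i}=S_i,
\]
so the constraint holds. The action is stationary in $x_{i,l}$ because $P'(x_{i,l})=0$. It is stationary in $\sigma$ at fixed $S_i$ because $v_{i,l}^2=4\ep_i^{N_i}$ does not depend on $l$. Under a variation of $\Phi$ we have $(\delta P)(x_{i,l})=\delta v_{i,l}$, so the remaining equations are $\partial W/\partial\zeta=0$ and (\ref{sigma}). At this point (\ref{finite}) reduces to (\ref{main}). This is statement (5).

\paragraph{The meaning of $S_i$:} On shell, $2\sigma_{i,l}/v_{i,l}$ are the Lagrange multipliers that keep the $N-r$ monopoles massless, as in \cite{CIV}. The glueball $S_i$ is the total exponent of the determinants inserted in the $i$-th cluster. Equivalently, by (\ref{dS}), it is conjugate to the logarithm of the squared critical value in that cluster. This description refers only to $\det(x-\Phi)$. It therefore applies without change to single traces, multiple traces and determinants.

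\section{Conclusion}

We have obtained the glueball superpotential of $U(N)$ gauge theory with one adjoint field, for an arbitrary invariant superpotential and in any vacuum with massive chiral fields. The pasted diagrams of \cite{BBF} are again the only ones that contribute. In the whole range where they are defined, their sum is the algebraic Legendre transform (\ref{main}). The period integrals of the multi-cut matrix model differ from it only in terms that the diagrams leave undetermined, and the first of these terms is given by (\ref{diff}). The same Legendre transform yields the Seiberg--Witten vacua exactly.

Several questions remain open.
\begin{enumerate}
\item We assumed that the chiral fields are massive. The formula is algebraic and can be continued to couplings at which this fails, but we have not studied its behavior there.
\item We switched off the gauginos of the unbroken $U(1)$ factors. It would be useful to find a similar expression for their off-shell gauge couplings.
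\item Critical values also govern the Seiberg--Witten curves of theories with flavors and of other gauge groups. Is there an analogue of (\ref{main}) in those cases, and in particular for exceptional groups?
\item We used (\ref{finite}) only at its saddle point. Do the fluctuations around it compute other holomorphic couplings?
\end{enumerate}

\end{document}
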